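\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\bF}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive density of scaling symmetries]{Positive density of scaling symmetries for affine fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hadamard triple $(R,B,L)$ in $\br^d$ determines a fractal measure $\mu$. Let $\Lambda\subset\bz^d$ be a spectrum of $\mu$ with $\Lambda=L+R^T\Lambda$. Call a positive integer $t$ prime to $\det R$ complete if $t\Lambda$ is again a spectrum. We prove a dichotomy, valid in every dimension: either $1$ is the only complete number, or the complete numbers have positive lower density and include all but $O(x^\eps)$ of the primes up to $x$.

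On the line the second alternative holds whenever $\#B<|R|$, and the natural density then exists. In particular, a positive proportion of all integers scale the Jorgensen--Pedersen spectrum of the quarter Cantor measure to another spectrum. The result also proves a conjecture of He, Wu and Yin, and makes a conditional theorem of Wang unconditional.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If the frequencies of an ordinary Fourier basis are stretched, the basis is destroyed. Fractal measures behave differently. A set of frequencies $\Lambda$ and a much sparser set $t\Lambda$ can both give orthonormal bases of exponentials in the same space $L^2(\mu)$, that is, both can be \emph{spectra} of $\mu$. Whether this happens depends on the arithmetic of $t$. Our subject is how often it happens.

The first singular continuous measure with a spectrum was the quarter Cantor measure of Jorgensen and Pedersen \cite{JP98}, and scaled spectra appeared soon afterwards in \cite{Str00,LW02}. Dutkay and Jorgensen \cite{DJ12} proved that the Jorgensen--Pedersen spectrum can be multiplied by every power of $5$, but not by $3$ or by $85$. Dutkay and Haussermann \cite{DH16} called the successful multipliers \emph{complete}. They showed that all powers of primes $p>3$ are complete, and that there are infinitely many minimal, or \emph{primitive}, incomplete numbers. For further work see for example \cite{Dai16,DK18,KLW26,CLW26}.

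Less is known for a general Hadamard triple $(R,B,L)$ on the line with $N=\#B<R$. Wang \cite{Wan25} proved that a positive proportion of the primes are complete for the canonical spectrum if $N<R^{0.677}$, and that almost all are if $N<R^{1/2}$. For the remaining triples he obtained infinitely many complete primes under Artin's conjecture or the Elliott--Halberstam conjecture. He, Wu and Yin \cite[Conjecture 1.7]{HWY26} conjectured that their canonical spectra always have infinitely many complete numbers prime to $R$, and proved this under additional hypotheses. We know of no earlier result giving a positive density of complete integers, even for the quarter Cantor measure.

We treat all integer Hadamard triples in all dimensions, and all spectra $\Lambda\subset\bz^d$ with $\Lambda=L+R^T\Lambda$. Our main result, Theorem \ref{main}, says that \emph{if a single integer $t\ge2$ prime to $\det R$ is complete, then the complete numbers have positive lower density, and only $O(x^\eps)$ primes up to $x$ fail to be complete}. Theorem \ref{thin} shows that this is always the case when $N$ is smaller than the modulus of every eigenvalue of $R$. It shows moreover that there are then only $O(x/(\log x)^c)$ primitive numbers up to $x$, for every $c$, so that the complete numbers have a natural density. On the line this covers the whole range $N<|R|$.

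Here is the plan. Section \ref{triples} fixes the notation. For $d>1$, extreme cycles do not decide completeness, as is pointed out in \cite{DJ12}. In section \ref{tori} we replace them by finitely many closed invariant subsets of tori, independent of $t$: the number $t$ is complete exactly when these sets contain no nonzero point annihilated by $t$. Section \ref{orbits} shows that a long matrix orbit modulo a prime approximates a subgroup. In section \ref{torsion} we use this to remove the primes from the order of a point one at a time, and we show that very few integers resist the procedure. The main theorems and examples are in section \ref{density}.

Several of the tools are borrowed. The path measures of section \ref{triples} come from \cite{DJ06}. The idea that obstructions lie on translates of an invariant subspace is due to Cerveau, Conze and Raugi \cite{CCR96}, and was applied to spectra in \cite{DJ07,DHL19}. The exponential sum bound of section \ref{orbits} is a version of results of Bourgain, Glibichuk and Konyagin \cite{BGK06} and Bourgain \cite{Bou07}; see also \cite{Pel16}. We prove the form that we need and claim no novelty for it. Exponential sums were used to exclude rationals from Cantor sets by Shparlinski \cite{Shp21}.

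\section{Hadamard triples and self-affine spectra}\label{triples}

In this section we reduce the completeness of a scaled spectrum to a question about common zeros of entire functions. We write $e(s)=e^{2\pi is}$, and the dot product on $\bc^d$ is bilinear.

\begin{definition}
Let $R$ be a $d\times d$ integer matrix which is expansive, meaning that its eigenvalues have modulus greater than $1$. Put $S=R^T$. Let $B,L\subset\bz^d$ both contain $0$ and have $N\ge2$ elements. We call $(R,B,L)$ a \emph{Hadamard triple} if the matrix
$N^{-1/2}\big(e(R^{-1}b\cdot l)\big)_{b\in B,\,l\in L}$
is unitary. Let $\mu$ be the invariant probability measure, with equal weights, of the maps $x\mapsto R^{-1}(x+b)$, $b\in B$. Set
$$X(L)=\Big\{\sum_{k\ge1}S^{-k}l_k: l_k\in L\Big\},\qquad
\Gamma(L)=\Big\{\sum_{k=0}^nS^kl_k: l_k\in L,\ n\ge0\Big\}.$$
\end{definition}

The Fourier transform of $\mu$ is the entire function
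$$\widehat\mu(z)=\int e(z\cdot x)\,d\mu(x)=\prod_{k\ge1}\chi(S^{-k}z),
\qquad \chi(z)=\frac1N\sum_{b\in B}e(b\cdot z).$$
The product converges absolutely, so it vanishes only where a factor does. By \cite{JP98}, a countable set $\Lambda$ is a spectrum of $\mu$ if and only if $\sum_{\lambda\in\Lambda}|\widehat\mu(x+\lambda)|^2=1$ for all $x\in\br^d$.

\begin{definition}
A spectrum $\Lambda$ of $\mu$ is \emph{self-affine} if $\Lambda\subset\bz^d$ and $\Lambda=L+S\Lambda$. Given such a spectrum, a positive integer $t$ prime to $\det R$ is \emph{complete} if $t\Lambda$ is a spectrum of $\mu$, and \emph{incomplete} otherwise. An incomplete number is \emph{primitive} if all its proper divisors are complete.
\end{definition}

\begin{remark}\label{canonical}
If $\Gamma(L)$ is a spectrum, it is self-affine. On the line, the extreme cycles generate the canonical spectrum of \cite{DJ06,Wan25}. It satisfies $\Lambda=L+R\Lambda$ and lies in $g^{-1}\bz$, where $g=\gcd B$; see \cite[Proposition 3.6]{KLW26}. Replacing $(B,L,\Lambda)$ by $(B/g,gL,g\Lambda)$ makes it self-affine and does not change which of its multiples are spectra.
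\end{remark}

Put $B_k=B+RB+\dots+R^{k-1}B$ and $L_k=L+SL+\dots+S^{k-1}L$. The following fact is standard.

\begin{lemma}\label{hadamard}
If $t$ is prime to $\det R$ and $k\ge1$, then $(R^k,B_k,tL_k)$ is a Hadamard triple.
\end{lemma}

\begin{proof}
Unitarity forces the elements of $L$ to be distinct modulo $S\bz^d$, and those of $B$ to be distinct modulo $R\bz^d$. So $\#B_k=\#L_k=N^k$. For $l\ne l'$ we have $\chi(S^{-1}(l-l'))=0$. This is a relation among roots of unity of order dividing $\det R$, and Galois conjugation gives $\chi(S^{-1}t(l-l'))=0$. Now let $\xi$ be the difference of two distinct elements of $tL_k$. Then
$$\sum_{\beta\in B_k}e(\beta\cdot S^{-k}\xi)=N^k\prod_{j=1}^k\chi(S^{-j}\xi),$$
and the factor belonging to the first differing digit is zero.
\end{proof}

\noindent{\bf Setting.} Fix a self-affine spectrum $\Lambda$ and a positive integer $t$ prime to $\det R$. For $l\in L$ and $z\in\bc^d$ put
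$$\tau_lz=S^{-1}(z+tl),\qquad v(z)=\big(e(b\cdot S^{-1}z)\big)_{b\in B},\qquad \rho_l=v(-tl).$$
By Lemma \ref{hadamard} the $\rho_l$ form an orthogonal basis of $\bc^B$. With vectors multiplied coordinatewise, we have
\begin{equation}\label{rows}
N\chi(\tau_lz)=\langle v(z),\rho_l\rangle,\qquad
\rho_l=v(z)\,\big(e(-b\cdot\tau_lz)\big)_{b\in B}.
\end{equation}
In particular $\sum_l|\chi(\tau_lx)|^2=1$ for real $x$.

Each $\lambda\in\Lambda$ has unique digits $l_k\in L$ and tails $\lambda_k\in\Lambda$, defined by $\lambda_0=\lambda$ and $\lambda_k=l_k+S\lambda_{k+1}$. If $x_0=x$ and $x_{k+1}=\tau_{l_k}x_k$, then
\begin{equation}\label{path}
S^{-k}(x+t\lambda)=x_k+t\lambda_k,\qquad
\widehat\mu(x+t\lambda)=\prod_{k\ge1}\chi(x_k).
\end{equation}
Let
$$Z=\{z\in\bc^d:\widehat\mu(z+t\lambda)=0\text{ for all }\lambda\in\Lambda\}.$$
Since $\widehat\mu(z+t(l+S\lambda))=\chi(\tau_lz)\widehat\mu(\tau_lz+t\lambda)$, we have
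\begin{equation}\label{invariant}
z\in Z\ \text{ and }\ \chi(\tau_lz)\ne0\quad\Longrightarrow\quad\tau_lz\in Z.
\end{equation}

\begin{lemma}\label{zeros}
The number $t$ is complete if and only if $Z\cap\br^d=\emptyset$.
\end{lemma}

\begin{proof}
Let $Q(x)=\sum_\lambda|\widehat\mu(x+t\lambda)|^2$. We must show that $Q\equiv1$ if $Q>0$ on $\br^d$.

Fix $x_0=x$. Choose random digits $l_0,l_1,\dots$, taking $l_k=l$ and $x_{k+1}=\tau_lx_k$ with probability $|\chi(\tau_lx_k)|^2$. Let $\Omega$ be the set of digit sequences of elements of $\Lambda$. Distinct elements have distinct sequences, since $\bigcap_kS^k\bz^d=\{0\}$. So by \eqref{path} the probability of $\Omega$ is $Q(x)$.

A sequence lies in $\Omega$ exactly when its shift does. Hence the conditional probability of $\Omega$, given the first $k$ digits, is $Q(x_k)$. By L\'evy's zero--one law, $Q(x_k)\to\mathbf 1_\Omega$ almost surely. The points $x_k$ stay in a compact set, on which the positive lower semicontinuous function $Q$ has a positive minimum. So $\Omega$ has probability one.
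\end{proof}

\section{Extreme cycles in quotient tori}\label{tori}

We now describe the obstructions to completeness in a way that does not involve $t$. Replacing $(R,B,L)$ by $(R^k,B_k,L_k)$ changes none of $\mu$, $\Lambda$, $X(L)$ or the complete numbers. We may therefore assume throughout this section that
\begin{equation}\label{star}
\text{no quotient of two distinct eigenvalues of $S$ is a root of unity.}
\end{equation}
Then $z\mapsto z^k$ is injective and has nonzero derivative on the eigenvalues. By Hermite interpolation, $S$ is a polynomial in $S^k$. So a subspace of $\bc^d$ invariant under some $S^k$, $k\ge1$, is invariant under $S$.

\begin{definition}
For an $R$-invariant subspace $U\subset\bq^d$, let $\Delta(U)\subset\bz^d$ be the group generated by the vectors $R^j(b-b')$ with $j\ge0$, $b,b'\in B$ and $b-b'\in U$. Let $\mathcal D$ be the family of these groups. It is finite, because $\Delta(U)$ is determined by a subset of $B-B$.

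For $\Delta\in\mathcal D$, let $n_\Delta$ be the number of classes of $B$ modulo $\Delta$, and put
$$E=\operatorname{Hom}(\Delta,\br),\qquad
\Delta^*=\operatorname{Hom}(\Delta,\bz),\qquad \bt_\Delta=E/\Delta^*.$$
Let $\pi:\br^d\to E$ be the surjection $(\pi x)(u)=u\cdot x$. We let $S$ act on $E$ and on $\bt_\Delta$ by $(Sy)(u)=y(Ru)$.
\end{definition}

Thus $\pi S=S\pi$ and $\pi\bz^d\subset\Delta^*$. The characteristic polynomial of $S$ on $\Delta^*$ divides that of $R$. So $S$ is expansive on $E$, and it permutes the points of $\bt_\Delta$ annihilated by $t$.

\begin{definition}
Write $\sigma_ly=S^{-1}(y+\pi l)$ for $y\in E$. A set $F'\subset E$ \emph{feeds} a set $F\subset E$ if for every $y\in F'$ there are at least $n_\Delta$ digits $l\in L$ with $\sigma_ly\in F$.

Regard points of $\bt_\Delta$ as cosets in $E$. Let $K_\Delta$ be the set of $\theta\in\bt_\Delta$ for which there are nonempty sets
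$$F_j\subset\pi X(L)\cap S^j\theta\qquad(j\ge0)$$
such that $F_{j+1}$ feeds $F_j$ for every $j$.
\end{definition}

\begin{lemma}\label{closed}
The set $K_\Delta$ is closed, satisfies $SK_\Delta\subset K_\Delta$, and lies in the image of $X(L)$ in $\bt_\Delta$.
\end{lemma}

\begin{proof}
Only closedness needs proof. Let $\theta_i\in K_\Delta$ tend to $\theta$, with associated sets $F_j^i$. Along a subsequence, for every $j$ the sets $F^i_j$ converge in the Hausdorff metric to a nonempty $F_j\subset\pi X(L)\cap S^j\theta$. A point of $F_{j+1}$ is a limit of points of the sets $F^i_{j+1}$, and infinitely many of these use the same $n_\Delta$ digits. So $F_{j+1}$ feeds $F_j$.
\end{proof}

A set which feeds itself traps the paths in \eqref{path}, just as an extreme cycle does.

\begin{lemma}\label{trap}
Suppose that $F\subset t^{-1}\Delta^*$ feeds itself. If $x\in\br^d$, $\pi x\in tF$, $\lambda\in\Lambda$ and $\widehat\mu(x+t\lambda)\ne0$, then
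$$\pi S^{-k}(x+t\lambda)\in t(F+\Delta^*)\qquad(k\ge0).$$
\end{lemma}

\begin{proof}
By \eqref{path} it suffices to show inductively that $\pi x_k\in tF$. Assume this for $k$. There is a set $L'$ of $n_\Delta$ digits $l$ with $\pi\tau_lx_k\in tF\subset\Delta^*$. Let $\mathcal C\subset\bc^B$ be the space of vectors that are constant on classes modulo $\Delta$. By \eqref{rows}, the independent vectors $\rho_l$, $l\in L'$, lie in the $n_\Delta$-dimensional space $v(x_k)\mathcal C$. So they span it, and their span contains $v(x_k)$. Hence $\chi(\tau_lx_k)=0$ for $l\notin L'$. Since $\chi(x_{k+1})\ne0$, we get $l_k\in L'$.
\end{proof}

For the converse we use the following basic facts about complex analytic subsets of $\bc^d$ \cite{Chi89}. The common zero set of a family of entire functions is analytic, and its irreducible components form a locally finite family. The regular points of an irreducible analytic set $Y$ form a connected complex manifold which is dense in $Y$. A proper analytic subset of $Y$ is nowhere dense in $Y$ and has smaller dimension.

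The next lemma is an elementary case of the Borel and Ax--Lindemann theorems on independence of exponentials.

\begin{lemma}\label{independent}
Let $Y\subset\bc^d$ be an irreducible analytic set with $\tau Y=Y$, where $\tau$ is an affine map with linear part $S^{-k}$, $k\ge1$. Let $V$ be the complex span of $Y-Y$. If the linear forms $\phi_1,\dots,\phi_n$ have distinct restrictions to $V$, then $e^{\phi_1},\dots,e^{\phi_n}$ are linearly independent on $Y$.
\end{lemma}

\begin{proof}
The closed set $Y$ contains the fixed point of $\tau$. After a translation this point is $0$, so that $S^kY=Y$ and $Y$ spans $V$. For $i\ne j$, the norm of the form $(\phi_i-\phi_j)\circ S^{km}$ on $V$ tends to infinity with $m$. Along a subsequence, each of these forms, divided by its norm, converges to a form $g_{ij}\neq0$ on $V$.

Each $g_{ij}$ is nonconstant on $Y$, so its real part vanishes on no nonempty open set of regular points. Choose $y\in Y$ with $\operatorname{Re}g_{ij}(y)\ne0$ for all $i\ne j$. Then $|\operatorname{Re}(\phi_i-\phi_j)(S^{km}y)|\to\infty$ along the subsequence. So in any nontrivial linear combination of the $e^{\phi_i}$, a single term eventually dominates at the points $S^{km}y\in Y$.
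\end{proof}

\begin{theorem}\label{criterion}
Assume \eqref{star}. A positive integer $t$ prime to $\det R$ is incomplete if and only if some $K_\Delta$, $\Delta\in\mathcal D$, contains a point $\theta\ne0$ with $t\theta=0$.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is such a point. Its sets $F_j$ lie in the finite set $\pi X(L)\cap(t^{-1}\Delta^*\setminus\Delta^*)$. So $F_i=F_j$ for some $i<j$, and $F=F_{i+1}\cup\dots\cup F_j$ feeds itself. Choose $x\in\br^d$ with $\pi x\in tF$. The closed set $t(F+\Delta^*)$ does not contain $0$, whereas $S^{-k}(x+t\lambda)\to0$ for every $\lambda$. By Lemma \ref{trap}, $x\in Z$. So $t$ is incomplete.

Conversely, let $t$ be incomplete. Then $Z\ne\emptyset$ by Lemma \ref{zeros}.

\smallskip
\emph{Step 1: a finite graph.}
Choose a norm on $\bc^d$ in which $S^{-1}$ is a contraction. Take a closed ball which is mapped into itself by all $\tau_l$ and meets an irreducible component of $Z$ of maximal dimension. The vertices of our graph are the finitely many components of that dimension which meet the ball.

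If $Y$ is a vertex and $\chi\circ\tau_l$ is not identically zero on $Y$, then $\tau_lY\subset Z$ by \eqref{invariant} and density. So $\tau_lY$ is a vertex, and we draw an edge labelled $l$ from $Y$ to it. By \eqref{rows}, every vertex has an outgoing edge. Let $\mathcal Y$ be a strongly connected component which no edge leaves, and let $s=\#\mathcal Y$.

Each $Y\in\mathcal Y$ is mapped onto itself by a composition of the maps $\tau_l$. Thus Lemma \ref{independent} applies to $Y$. Also $Y$ contains the fixed point $y_Y$ of this composition, and $y_Y\in tX(L)$. The span $V$ of $Y-Y$ is invariant under a power of $S$, hence under $S$. It is therefore the same for all $Y\in\mathcal Y$. Put
$$U=\{u\in\bq^d:u\cdot V=0\},\qquad\Delta=\Delta(U),\qquad n=n_\Delta.$$
The space $U$ is $R$-invariant, and $B$ has the same classes modulo $U$ as modulo $\Delta$. Let $\mathcal C$ be as in the proof of Lemma \ref{trap}.

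\smallskip
\emph{Step 2: every $Y\in\mathcal Y$ has exactly $n$ outgoing edges.}
The forms $b\cdot S^{-1}z$ and $b'\cdot S^{-1}z$ agree on $V$ exactly when $b-b'\in U$. So Lemma \ref{independent} and \eqref{rows} give, for any $y\in Y$,
\begin{equation}\label{span}
v(y)\mathcal C=\operatorname{span}\{v(z):z\in Y\}
\subset\operatorname{span}\{\rho_l: l\text{ labels an edge from }Y\}.
\end{equation}
Hence there are at least $n$ outgoing edges.

A path of length $k$ from $Y$ ends at $S^{-k}(Y+t\gamma)$, where $\gamma\in L_k$ determines the labels. If two such paths have the same end, then $\gamma-\gamma'\in V$. In that case the coordinatewise quotient of the vectors
$$\big(e(\beta\cdot S^{-k}t\gamma)\big)_{\beta\in B_k}
\quad\text{and}\quad
\big(e(\beta\cdot S^{-k}t\gamma')\big)_{\beta\in B_k}$$
depends only on $\beta$ modulo $U$. The set $B_k$ has at most $n^k$ classes modulo $U$, and the vectors belonging to distinct $\gamma$ are orthogonal by Lemma \ref{hadamard}. So at most $n^k$ paths have a given end, and at most $sn^k$ paths of length $k$ start at $Y$.

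Suppose that some vertex of $\mathcal Y$ had more than $n$ outgoing edges. It can be reached from any vertex of $\mathcal Y$ in fewer than $s$ steps, so at least $n^s+1$ paths of length $s$ would start at each vertex. This gives $(n^s+1)^j\le sn^{sj}$ for all $j$, which is false.

\smallskip
\emph{Step 3: a set which feeds itself.}
By Step 2 the inclusion in \eqref{span} is an equality. So $\rho_l\in v(y)\mathcal C$ whenever $y\in Y$ and $l$ labels an edge from $Y$. By \eqref{rows}, this says that $(b-b')\cdot\tau_ly\in\bz$ whenever $b-b'\in U$.

Every vertex of $\mathcal Y$ has an incoming edge from $\mathcal Y$. Hence these forms $(b-b')\cdot z$ take integer values on every $Y\in\mathcal Y$. So do the forms $R^j(b-b')\cdot z$, because $S^jY\subset Y'+\bz^d$ for some $Y'\in\mathcal Y$. Therefore
$$F=\{\pi y_Y/t:Y\in\mathcal Y\}\subset\pi X(L)\cap t^{-1}\Delta^*.$$
The map $\pi$ is constant on the real points of each $Y$. So along an edge labelled $l$ we have $\sigma_l(\pi y_Y/t)=\pi y_{\tau_lY}/t$. It follows that $F$ feeds itself, and that every point of $F$ has the form $\sigma_ly$ with $y\in F$.

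\smallskip
\emph{Step 4: $F\not\subset\Delta^*$.}
Suppose that $F\subset\Delta^*$, and fix $Y\in\mathcal Y$. Since $\Lambda$ is a spectrum, $\widehat\mu(y_Y/t+\lambda)\ne0$ for some $\lambda\in\Lambda$. Apply Lemma \ref{trap} with $1$ in place of $t$, and multiply the conclusion by $t$. This gives $\pi S^{-k}(y_Y+t\lambda)\in\Delta^*$ for all $k$. Hence in
$$N\chi(S^{-k}(z+t\lambda))
=\sum_{b\in B}e\big(b\cdot S^{-k}(y_Y+t\lambda)\big)\,e\big(b\cdot S^{-k}(z-y_Y)\big)$$
the terms from one class of $B$ coincide on $Y$. Terms from different classes are linearly independent on $Y$, by Lemma \ref{independent}. So each factor of $\widehat\mu(z+t\lambda)$ has a nowhere dense zero set in $Y$. By Baire's theorem the product is nonzero somewhere on $Y$. This contradicts $Y\subset Z$.

\smallskip
Now let $\theta$ be the coset of a point of $F\setminus\Delta^*$, and put $F_j=F\cap S^j\theta$. We have $S\sigma_ly\equiv y$ modulo $\Delta^*$. So the last assertion of Step 3 shows that all $F_j$ are nonempty. If $y\in F_{j+1}$ and $\sigma_ly\in F$, then $\sigma_ly\in F_j$, because $S$ is injective on $t^{-1}\Delta^*/\Delta^*$. Thus $F_{j+1}$ feeds $F_j$, and $\theta\in K_\Delta$.
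\end{proof}

\begin{remark}
For $d=1$ the only nonzero $\Delta$ is $\gcd(B)\bz$. Then $n_\Delta=1$, and $K_\Delta$ is the whole image of $X(L)$. In this case Theorem \ref{criterion} is the extreme cycle criterion of \cite{LW02,DJ06}, in the form of \cite[Proposition 3.1]{Wan25}.
\end{remark}

\section{Matrix orbits modulo a prime}\label{orbits}

Theorem \ref{criterion} leads us to orbits of points of finite order, and we begin with prime order. The argument follows the flattening scheme of Bourgain and Gamburd \cite{BG08}, combined with the quotient set argument of \cite{BKT04,GK07}.

We quote two results about finite abelian groups. The first is Ruzsa's covering lemma \cite{TV06}: if $I\neq\emptyset$ and $|P+I|\le M|I|$, then $P$ is covered by at most $M$ translates of $I-I$. The second is the weighted Balog--Szemer\'edi--Gowers lemma. In it, norms are taken with respect to counting measure.

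\begin{lemma}[\cite{BG08,Tao15}]\label{bsg}
There is an absolute constant $C$ with the following property. Let $\nu$ be a symmetric probability measure on a finite abelian group, let $M\ge2$, and suppose that $\|\nu*\nu\|_2\ge M^{-1}\|\nu\|_2$. Then there are a symmetric set $P\ni0$ and a point $x$ such that $P+P$ is covered by at most $M^C$ translates of $P$, and
$$|P|\le M^C\|\nu\|_2^{-2},\qquad\nu(x+P)\ge M^{-C}.$$
\end{lemma}

We shall also use the following observation twice. Let $P,P'$ be nonempty subsets of a finite commutative ring $A$, and suppose that distinct elements of $P'$ differ by units. On average over $\xi\in A$, the equation $x+\xi y=x'+\xi y'$ has at most $|P||P'|+|P|^2|P'|^2/|A|$ solutions with $x,x'\in P$ and $y,y'\in P'$. By Cauchy--Schwarz, some $\xi\in A$ satisfies
\begin{equation}\label{average}
\frac1{|P+\xi P'|}\le\frac1{|P||P'|}+\frac1{|A|}.
\end{equation}

For $G\subset A$ containing $0$ and $1$, put $G_0=G$ and
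$$G_{k+1}=(G_k+G_k)\cup(G_k-G_k)\cup G_kG_k.$$

\begin{lemma}\label{generate}
Given $r\ge1$ and $\gamma>0$, there is $k$ such that the following holds for all large primes $p$. Let $A$ be a product of finite fields of characteristic $p$, with $|A|\le p^r$. Suppose that $G\ni0,1$ generates the ring $A$, and that its image in each of the fields has at least $p^\gamma$ elements. Then $G_k=A$.
\end{lemma}

\begin{proof}
First let $A$ be a field, and let $J\supset G$ be the set of quotients $(a-b)/(c-c')$ with $a,b,c,c'\in G$ and $c\ne c'$. If $J\ne A$, then $J$ is not a subring. So some sum or product $\xi$ of two elements of $J$ lies outside $J$, and then $|G+\xi G|=|G|^2$. If $J=A$, choose $\xi$ by \eqref{average} with $P=P'=G$.

In both cases $\xi=u/w$ with $u,w\in G_3$ and $w\ne0$. Since $wG+uG\subset G_5$, we get
$$|G_5|^{-1}\le|G|^{-2}+|A|^{-1}.$$
Thus $|G_5|\ge|G|^2/2$ if $|G|^2\le|A|$, and $|G_5|>|A|/2$ otherwise. A bounded number of iterations gives a set with more than $|A|/2$ elements, and its sumset is $A$.

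In general write $A=A_1\times\bF$, with $\bF$ a field. By induction on the number of factors, there is a bounded $k$ for which $G_k$ projects onto $A_1$ and onto $\bF$. If $G_{k+1}$ projected injectively to $A_1$, then $G_{k+1}=G_k$ would be a proper subring containing $G$. So $G_{k+2}$ contains an element $(0,y)$ with $y\ne0$. Then $A=G_k+(0,y)G_k\subset G_{k+4}$.
\end{proof}

\begin{proposition}\label{sums}
Given $r\ge1$ and $\eps>0$, there is $\delta_0>0$ such that the following holds for all large primes $p$. Let $g\in GL_r(\bF_p)$, and suppose that all its eigenvalues in $\overline{\bF}_p$ have multiplicative order at least $p^\eps$. Then there is a subgroup $H\subset\langle g\rangle$, with linear span $A$, such that
$$\Big|\frac1{|H|}\sum_{h\in H}\psi(h)\Big|\le p^{-\delta_0}$$
for every nontrivial additive character $\psi$ of $A$.
\end{proposition}

\begin{proof}
Put $\kappa=\eps/(4r)$. Start with the group generated by $g^p$. For $p\ge r$ this matrix is semisimple, and its eigenvalues have the same orders as those of $g$. As long as the current group has a subgroup of index at most $p^\kappa$ with smaller span, pass to that subgroup. After fewer than $r$ steps we stop at a group $H$ of index at most $p^{\eps/4}$ in $\langle g^p\rangle$. Its span $A$ is a product of at most $r$ fields, $|A|\le p^r$, and:
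\begin{enumerate}
\item[(a)] the image of $H$ in each field has at least $p^{3\eps/4}$ elements;
\item[(b)] every subset of $H$ of size at least $p^{-\kappa}|H|$ generates the ring $A$, and its image in each field has at least $p^{\eps/2}$ elements.
\end{enumerate}

Let $\nu_0$ be the law of $h-h'$, for independent uniform $h,h'\in H$, and let $\nu_{j+1}=\nu_j*\nu_j$. These measures are symmetric and invariant under multiplication by $H$. By (a), they give mass at most $p^{-3\eps/4}$ to each coset of a maximal ideal.

Let $M=p^\eta$, where $\eta>0$ is small in terms of $r$ and $\eps$. We write $\lesssim$ for an inequality up to a factor $M^C$, where $C$ depends only on $r$ and $\eps$, and not on $\eta$. Since $p^{-r/2}\le\|\nu_j\|_2\le1$, there is $j\le r/\eta$ for which $\nu=\nu_j$ satisfies the hypothesis of Lemma \ref{bsg}. Take $P$ and $x$ from that lemma, and put $P_0=x+P$.

We claim that for every $\xi\in A$,
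\begin{equation}\label{cover}
\xi P\text{ is covered by $\lesssim1$ translates of }P.
\end{equation}
By invariance and Cauchy--Schwarz, the mean of $\nu(P_0\cap hP_0)$ over $h\in H$ is at least $\nu(P_0)^2$. So the set $G$ of those $h$ with $\nu(P_0\cap hP_0)\ge\nu(P_0)^2/2$ has $|G|\gtrsim|H|$. For $h\in G$ put $I=P_0\cap hP_0$. Then
$$|I|\ge\nu(I)^2\|\nu\|_2^{-2}\gtrsim|P|,\qquad |hP+I|\le|P+P|\lesssim|P|.$$
As $I-I\subset P+P$, Ruzsa's lemma gives \eqref{cover} for $\xi\in G$. Next, if $\xi P\subset T+P$ and $\xi'P\subset T'+P$, then
$$(\xi\pm\xi')P\subset T\pm T'+P+P,\qquad \xi\xi'P\subset\xi T'+T+P.$$
So \eqref{cover} survives a bounded number of ring operations. For small $\eta$, (b) applies to $G$. Lemma \ref{generate}, applied to $G\cup\{0,1\}$, now proves the claim.

Let $P'\subset P$ be a maximal set whose distinct elements differ by units. Then $P_0$ is covered by $r|P'|$ cosets of maximal ideals, so $|P'|\gtrsim p^{3\eps/4}$. By \eqref{average} and \eqref{cover}, for some $\xi$,
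$$\min(|P||P'|,|A|)\le2|P+\xi P'|\lesssim|P|.$$
For small $\eta$ the minimum cannot be $|P||P'|$. Hence $|A|\lesssim|P|\lesssim\|\nu\|_2^{-2}$, and Parseval's identity gives $\sum_\psi|\widehat\nu(\psi)|^2\lesssim1$.

A nontrivial $\psi$ is nontrivial on one of the fields. So by (a) there are at least $p^{3\eps/4}$ distinct characters $\psi(h\,\cdot)$ with $h\in H$, and $\widehat\nu$ has the same value at all of them. For small $\eta$ we conclude that
$$\Big|\frac1{|H|}\sum_{h\in H}\psi(h)\Big|^{2^{j+2}}=|\widehat\nu(\psi)|^2\le p^{-\eps/2}.$$
Since $j\le r/\eta$, the proposition follows.
\end{proof}

We give $\bt^r=\br^r/\bz^r$ the distance induced by the maximum norm. Matrices over $\bF_p$ act on the points of $\bt^r$ annihilated by $p$.

\begin{corollary}\label{approximate}
Given $r$ and $\eps$, there are $\delta>0$ and $p_0$ with the following property. Let $p\ge p_0$, let $g$ be as in Proposition \ref{sums}, and let $a\in\bt^r$ have order $p$. Then there is a finite subgroup $W\subset\bt^r$, with $|W|\ge p$, each point of which is within $p^{-\delta}$ of the orbit $\{g^ka:k\ge0\}$.
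\end{corollary}

\begin{proof}
Take $W=Aa$ and $\delta=\delta_0/(2r)$. For large $p$, the function
$$f(x)=\prod_{i=1}^r\max\big(0,1-p^\delta\operatorname{dist}(x_i,\bz)\big)$$
has nonnegative Fourier coefficients with sum $1$, and $\widehat f(0)=p^{-\delta_0/2}$. For $u\in\bz^r$, the character $\xi\mapsto e(u\cdot\xi a)$ of $A$ is trivial exactly when $u$ annihilates $W$. So for $w\in W$,
$$\frac1{|H|}\sum_{h\in H}f(ha-w)\ge\widehat f(0)-p^{-\delta_0}>0.\qedhere$$
\end{proof}

\section{Points of finite order in invariant sets}\label{torsion}

We pass from prime orders to composite ones. A suitable power of the matrix fixes one component of a point and moves the other. When Corollary \ref{approximate} applies, the moving component can be deleted at a small cost, and the costs of successive deletions add up.

\medskip
\noindent{\bf Setting.} In this section $S$ is an expansive $r\times r$ integer matrix, and $K\subset\bt^r$ is a nonempty closed set with $SK\subset K$. A \emph{subtorus} is a closed connected subgroup of positive dimension. Put
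$$D(\theta)=\sup_{j\ge0}\operatorname{dist}(S^j\theta,K),$$
so that $D=0$ on $K$.

\begin{lemma}\label{compact}
If $K$ contains no subtorus, there is $\eta>0$ such that no finite subgroup of order greater than $1/\eta$ lies in the $\eta$-neighborhood of $K$. If $K$ contains no coset of a subtorus, the same holds for cosets of finite subgroups.
\end{lemma}

\begin{proof}
Otherwise there are cosets $\theta_i+W_i$ in shrinking neighborhoods of $K$, with $|W_i|\to\infty$, and with $\theta_i=0$ in the first case. Pass to a subsequence along which $\theta_i\to\theta$ and $W_i\to W$ in the Hausdorff metric. Then $W$ is a closed subgroup and $\theta+W\subset K$.

By the pigeonhole principle, the $W_i$ contain nonzero elements tending to $0$. Their multiples show that $W$ has points at every distance in $(0,1/2)$ from $0$. So $W$ is infinite, and its identity component is a subtorus.
\end{proof}

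\begin{definition}
For $m$ prime to $\det S$, let $\ell(m)$ be the order of $S$ modulo $m$. Thus $\ell(1)=1$ and $\ell(m)\le m^{r^2}$. A prime $p$ is \emph{$\eps$-free over $m$} if $p\nmid m\det S$ and all eigenvalues of $S^{\ell(m)}$ in $\overline{\bF}_p$ have order at least $p^\eps$.

Let $\mathcal E$ be the set of integers $q>1$, prime to $\det S$, whose largest prime factor $p$ is not $\frac16$-free over $q/p$.
\end{definition}

\begin{lemma}\label{remove}
Let $\delta$ and $p_0$ be as in Corollary \ref{approximate}, and let $p\ge p_0$ be $\eps$-free over $m$. Let $\theta=\theta'+a$, where $m\theta'=0$ and $a$ has order $p$. Then
\begin{enumerate}
\item[(i)] there is a finite subgroup $W$, with $|W|\ge p$, such that every point of $\theta'+W$ is within $D(\theta)+p^{-\delta}$ of $K$;
\item[(ii)] $D(\theta')\le D(\theta)+p^{-\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=S^{\ell(m)}$ we have $g^k\theta=\theta'+g^ka$. So (i) follows from Corollary \ref{approximate}. For (ii), apply (i) to each $S^j\theta$ and use $0\in W$.
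\end{proof}

If $S$ has an eigenvalue of order $k$ modulo $p$, then $p$ divides $\det(S^k-I)$. This integer is nonzero and has $O(k)$ prime factors. As in Erd\H os \cite{Erd76}, it follows that for $T\ge1$,
\begin{equation}\label{small}
\#\{p:S\text{ has an eigenvalue of order at most $T$ modulo }p\}=O(T^2).
\end{equation}

\begin{lemma}\label{count}
For every $c>0$ we have $\#(\mathcal E\cap[1,x])=O(x/(\log x)^c)$.
\end{lemma}

\begin{proof}
Let $\operatorname{div}(\ell)$ be the number of divisors of $\ell$, and let $\omega(\ell)$ be the number of its distinct prime factors. By the classical divisor bound there is $C=C(r)$ such that, for large $x$,
$$\operatorname{div}(\ell)^{r+1}\le y^{1/12}\quad\text{for all }\ell\le x^{r^2},
\qquad\text{where } y=\exp\Big(\frac{C\log x}{\log\log x}\Big).$$

Put $u=\log x/\log y=C^{-1}\log\log x$. The number of integers up to $x$ with no prime factor above $y$ is $xu^{-(1+o(1))u}$; this estimate holds whenever $u\to\infty$ and $y\ge(\log x)^2$ \cite{CEP83}. It is $O(x/(\log x)^c)$ for every $c$. Also, only $O(x/y)$ integers up to $x$ are divisible by the square of a prime above $y$.

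It remains to count the products $mp\le x$ in $\mathcal E$ with largest prime factor $p>y$ and $p\nmid m$. Fix $m$, and put $\ell=\ell(m)$ and $T=x/m>y$. For each such $p$, the matrix $S$ has an eigenvalue modulo $p$ whose order $k$ satisfies
$$k/\gcd(k,\ell)<p^{1/6}\le T^{1/6}.$$
By \eqref{small}, the case $k\le T^{1/3}$ accounts for $O(T^{2/3})$ primes.

Otherwise $j=\gcd(k,\ell)$ exceeds $T^{1/6}$. The eigenvalue lies in $\bF_{p^f}$ for some $f\le r$, so $p^f\equiv1\pmod j$. For given $f$ and $j$, this confines $p$ to at most $2r^{\omega(j)}\le2\operatorname{div}(\ell)^r$ residue classes modulo $j$. Each class contains at most $T^{5/6}+1$ positive integers up to $T$. Summing over $f$ and over $j\mid\ell$, we find that the number of primes in both cases together is
$$O\big(\operatorname{div}(\ell)^{r+1}T^{5/6}\big)=O(Ty^{-1/12}).$$
The sum over $m$ is $O(xy^{-1/12}\log x)$, which suffices.
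\end{proof}

\begin{theorem}\label{orders}
Let $\mathcal O$ be the set of integers $q>1$, prime to $\det S$, which are orders of points of $K$. Let $\eps,c>0$. If $K$ contains no subtorus, then
\begin{enumerate}
\item[(i)] $\mathcal O$ contains $O(x^\eps)$ primes up to $x$;
\item[(ii)] the integers which have a divisor in $\mathcal O$, and no prime factor $p\le z$, have upper density $O((\log z)^{-c})$ as $z\to\infty$.
\end{enumerate}
If $K$ contains no coset of a subtorus, then also
\begin{enumerate}
\item[(iii)] $\#(\mathcal O\cap[1,x])=O(x/(\log x)^c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma \ref{compact}.

(i) Suppose that $p\in\mathcal O$ is a large prime which is $\eps/2$-free over $1$. Lemma \ref{remove}(i), with $\theta'=0$, puts a subgroup of order at least $p$ in the $\eta$-neighborhood of $K$. This is impossible. By \eqref{small}, only $O(x^\eps)$ primes up to $x$ are not $\eps/2$-free over $1$.

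(ii) From now on $\delta$ and $p_0$ correspond to the exponent $\frac16$. Let $z>\max(p_0,1/\eta)$. Suppose that $t$ has no prime factor $p\le z$, that it has no divisor in $\mathcal E$, and that
\begin{equation}\label{cost}
\sum_{p\mid t}p^{-\delta}<\eta.
\end{equation}
We claim that $t$ has no divisor in $\mathcal O$.

Suppose that $\theta\in K$ has order $q\in\mathcal O$, with $q\mid t$. Write $q=p_1\cdots p_k$, with primes $p_1\le\dots\le p_k$. None of the products $p_1\cdots p_i$ lies in $\mathcal E$. So each $p_i$ is $\frac16$-free over $p_1\cdots p_{i-1}$, and in particular the primes are distinct. Write $\theta=a_1+\dots+a_k$, with $a_i$ of order $p_i$. Removing $a_k,\dots,a_2$ in turn by Lemma \ref{remove}(ii), we get
$$D(a_1)\le p_2^{-\delta}+\dots+p_k^{-\delta}.$$
By Lemma \ref{remove}(i) and \eqref{cost}, a subgroup of order at least $p_1>1/\eta$ lies in the $\eta$-neighborhood of $K$. This contradiction proves the claim.

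Thus each integer counted in (ii) either has a divisor $q\in\mathcal E$ with $q>z$, or violates \eqref{cost}. By the union bound and Markov's inequality, these integers have upper density at most
$$\sum_{q\in\mathcal E,\ q>z}\frac1q+\frac1\eta\sum_{p>z}\frac1{p^{1+\delta}}.$$
By Lemma \ref{count} and partial summation, this is $O((\log z)^{-c})$ for every $c$.

(iii) Let $q\in\mathcal O\setminus\mathcal E$ have largest prime factor $p$. If $p\ge p_0$, Lemma \ref{remove}(i) puts a coset of a subgroup of order at least $p$ within $p^{-\delta}$ of $K$. By the second part of Lemma \ref{compact}, $p$ is bounded independently of $q$. So $\mathcal O\setminus\mathcal E$ has at most $(\log x)^{O(1)}$ elements up to $x$, and Lemma \ref{count} finishes the proof.
\end{proof}

\section{The density of complete numbers}\label{density}

We now return to spectra and combine Theorems \ref{criterion} and \ref{orders}. The implied constants below may depend on the triple and on $\eps$ or $c$.

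\begin{theorem}\label{main}
Let $(R,B,L)$ be a Hadamard triple in $\br^d$, and let $\Lambda$ be a self-affine spectrum. Then either $1$ is the only complete number, or both of the following hold.
\begin{enumerate}
\item[(i)] The complete numbers have positive lower density. More precisely, their lower density relative to the integers with no prime factor $p\le z$ is $1-O((\log z)^{-c})$ as $z\to\infty$, for every $c>0$.
\item[(ii)] For every $\eps>0$, all but $O(x^\eps)$ of the primes up to $x$ are complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Pass to a power of the triple which satisfies \eqref{star}. A subtorus has points of every finite order. So if some $K_\Delta$ contains a subtorus, Theorem \ref{criterion} shows that no $t\ge2$ is complete.

Otherwise, choose a basis of each nonzero $\Delta^*$. By Lemma \ref{closed}, Theorem \ref{orders} applies to each of the corresponding sets $K_\Delta$ that is nonempty. By Theorem \ref{criterion}, every incomplete number has a divisor in one of the finitely many resulting sets $\mathcal O$. So (ii) follows from Theorem \ref{orders}(i).

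For $z>|\det R|$, the integers with no prime factor $p\le z$ are prime to $\det R$. By Mertens' theorem they have density $\prod_{p\le z}(1-1/p)\gg1/\log z$. By Theorem \ref{orders}(ii), the incomplete ones among them have upper density $O((\log z)^{-c-1})$. This proves (i).
\end{proof}

\begin{theorem}\label{thin}
In the situation of Theorem \ref{main}, suppose that $X(L)$ has Hausdorff dimension less than $1$. This holds in particular if every eigenvalue of $R$ has modulus greater than $N$. Then (i) and (ii) of Theorem \ref{main} hold. Moreover, there are $O(x/(\log x)^c)$ primitive numbers up to $x$ for every $c>0$, and the complete numbers have a natural density, which is positive.
\end{theorem}

\begin{proof}
If all eigenvalues have modulus greater than some $\alpha>N$, then $X(L)$ is covered by $N^k$ sets of diameter $O(\alpha^{-k})$. So its dimension is less than $1$.

Pass again to a power satisfying \eqref{star}. By Lemma \ref{closed}, each $K_\Delta$ lies in a Lipschitz image of $X(L)$, so it contains no coset of a subtorus. The proof of Theorem \ref{main} then gives (i) and (ii). By Theorem \ref{criterion}, a primitive number is the exact order of a point of some $K_\Delta$. So Theorem \ref{orders}(iii) gives the stated count. In particular, the sum of the reciprocals of the primitive numbers converges.

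By Theorem \ref{criterion}, the complete numbers are the integers prime to $\det R$ with no primitive divisor. If we exclude only the primitive divisors $q\le y$, we obtain a periodic set. It differs from the set of complete numbers by a set of upper density at most $\sum1/q$, summed over primitive $q>y$. This tends to $0$ as $y\to\infty$. Hence the natural density exists, and it is positive by (i).
\end{proof}

\begin{corollary}\label{line}
Let $(R,B,L)$ be a Hadamard triple on the line with $N<|R|$. Let $\Lambda$ be any self-affine spectrum, or the canonical spectrum. Then the positive integers $t$ prime to $R$ for which $t\Lambda$ is a spectrum have positive natural density. For every $\eps>0$, they include all but $O(x^\eps)$ of the primes up to $x$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thin}, using Remark \ref{canonical} for the canonical spectrum.
\end{proof}

Corollary \ref{line} proves \cite[Conjecture 1.7]{HWY26}. It also contains both parts of \cite[Theorem 1.1]{Wan25}, and it gives the conclusion of \cite[Theorem 1.3]{Wan25} without Artin's conjecture or the Elliott--Halberstam conjecture.

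\begin{example}
Take $R=4$, $B=\{0,2\}$ and $L=\{0,1\}$. Then $\mu$ is the quarter Cantor measure, and $\Gamma(L)$ is a spectrum \cite{JP98}. By Corollary \ref{line}, the odd $t$ for which $\Gamma(\{0,t\})=t\Gamma(L)$ is a spectrum have positive natural density. So the scaling symmetry found in \cite{DJ12} for the powers of $5$ is shared by a positive proportion of all integers. Since $3$ and $85$ are incomplete \cite{DJ12}, the density is at most $\frac12\cdot\frac23\cdot\frac{84}{85}=\frac{28}{85}$.
\end{example}

The last example shows that for $d>1$ the first alternative of Theorem \ref{main} can occur even for a singular measure.

\begin{example}
In the plane take
$$R=3I,\qquad B=\{(0,0),(1,0),(0,1)\},\qquad L=\{(0,0),(1,2),(-1,-2)\}.$$
It is shown in \cite[Section 3]{DJ12} that $\Gamma(L)$ is a spectrum. Here $\Gamma(L)=\bz\,(1,2)$, so for $t\ge2$ the set $t\Gamma(L)$ is a proper subset of a spectrum. Thus $1$ is the only complete number. Both eigenvalues of $R$ equal $N$, and $X(L)$ is a segment. So neither strict inequality in the hypotheses of Theorem \ref{thin} can be relaxed to allow equality.
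\end{example}

\begin{remark}
We have not computed a numerical lower bound for any of these densities. We also do not know whether the natural density exists in every case covered by Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{HWY26}

\bibitem[Bou07]{Bou07} J. Bourgain, \emph{Exponential sum estimates in finite commutative rings and applications}, J. Anal. Math. 101 (2007), 325--355.

\bibitem[BG08]{BG08} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\bF_p)$}, Ann. of Math. 167 (2008), 625--642.

\bibitem[BGK06]{BGK06} J. Bourgain, A. Glibichuk and S. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006), 380--398.

\bibitem[BKT04]{BKT04} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

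\bibitem[CEP83]{CEP83} E. R. Canfield, P. Erd\H os and C. Pomerance, \emph{On a problem of Oppenheim concerning ``factorisatio numerorum''}, J. Number Theory 17 (1983), 1--28.

\bibitem[CCR96]{CCR96} D. Cerveau, J.-P. Conze and A. Raugi, \emph{Ensembles invariants pour un op\'erateur de transfert dans $\br^d$}, Bol. Soc. Brasil. Mat. 27 (1996), 161--186.

\bibitem[CLW26]{CLW26} Z.-C. Chi, J.-F. Lu and H.-X. Wang, \emph{Primes are complete for a class of Cantor spectral pair}, arXiv:2609.04682.

\bibitem[Chi89]{Chi89} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem[Dai16]{Dai16} X.-R. Dai, \emph{Spectra of Cantor measures}, Math. Ann. 366 (2016), 1621--1647.

\bibitem[DH16]{DH16} D. E. Dutkay and J. Haussermann, \emph{Number theory problems from the harmonic analysis of a fractal}, J. Number Theory 159 (2016), 7--26.

\bibitem[DHL19]{DHL19} D. E. Dutkay, J. Haussermann and C.-K. Lai, \emph{Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

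\bibitem[DJ06]{DJ06} D. E. Dutkay and P. E. T. Jorgensen, \emph{Iterated function systems, Ruelle operators, and invariant projective measures}, Math. Comp. 75 (2006), 1931--1970.

\bibitem[DJ07]{DJ07} D. E. Dutkay and P. E. T. Jorgensen, \emph{Fourier frequencies in affine iterated function systems}, J. Funct. Anal. 247 (2007), 110--137.

\bibitem[DJ12]{DJ12} D. E. Dutkay and P. E. T. Jorgensen, \emph{Fourier duality for fractal measures with affine scales}, Math. Comp. 81 (2012), 2253--2273; arXiv:0911.1070.

\bibitem[DK18]{DK18} D. E. Dutkay and I. Kraus, \emph{Scaling of spectra of Cantor-type measures and some number theoretic considerations}, Anal. Math. 44 (2018); arXiv:1609.01928.

\bibitem[Erd76]{Erd76} P. Erd\H os, \emph{Bemerkungen zu einer Aufgabe in den Elementen}, Arch. Math. (Basel) 27 (1976), 159--163.

\bibitem[GK07]{GK07} A. Glibichuk and S. Konyagin, \emph{Additive properties of product sets in fields of prime order}, arXiv:math/0702729.

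\bibitem[HWY26]{HWY26} X.-G. He, Z.-Y. Wu and F.-L. Yin, \emph{Spectral eigenvalue problem of Cantor measures and Artin's primitive root conjecture}, arXiv:2609.29038.

\bibitem[JP98]{JP98} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem[KLW26]{KLW26} D. Kong, K. Li and Z. Wang, \emph{Rational points in Cantor sets and spectral eigenvalue problem for self-similar spectral measures}, Forum Math. 38 (2026), 1243--1255.

\bibitem[LW02]{LW02} I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem[Pel16]{Pel16} S. Peluse, \emph{On exponential sums over orbits in $\bF_p^d$}, arXiv:1606.03495.

\bibitem[Shp21]{Shp21} I. E. Shparlinski, \emph{On the arithmetic structure of rational numbers in the Cantor set}, Bull. Aust. Math. Soc. 103 (2021), 22--27.

\bibitem[Str00]{Str00} R. S. Strichartz, \emph{Mock Fourier series and transforms associated with certain Cantor measures}, J. Anal. Math. 81 (2000), 209--238.

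\bibitem[Tao15]{Tao15} T. Tao, \emph{Expansion in finite simple groups of Lie type}, Graduate Studies in Mathematics 164, Amer. Math. Soc., 2015.

\bibitem[TV06]{TV06} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[Wan25]{Wan25} Z. Wang, \emph{On infinite scalings of the canonical spectrum for self-similar spectral measures}, arXiv:2511.15128.

\end{thebibliography}

\end{document}
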